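\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\er}{\mathcal{R}_{\mathrm{eff}}}
\newcommand{\Otil}{\tilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Dem}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Fault-Tolerant Labels for Effective Resistances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study \emph{fault-tolerant labeling} for effective resistances. Every vertex and edge of a graph $G$ receives a short label. Given only the labels of two vertices $s,t$ and of a set $F$ of at most $f$ failed edges, one must estimate the effective resistance between $s$ and $t$ in $G-F$. Polylogarithmic labels are known without failures, but we know of no bound below linear in the number $n$ of vertices once a single edge may fail.

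We show that every undirected graph with polynomially bounded weights has labels of $O(f\epsilon^{-2}\log^2 n)$ bits that answer all such queries within a factor $1\pm\epsilon$. More generally, labels of $O((f+k)\epsilon^{-2}\log^2 n)$ bits determine a spectral approximation of the Schur complement of $G-F$ onto any $k$ vertices. If each resistance query need only succeed with high probability, then $O((f+\epsilon^{-2})\log^2 n)$ bits suffice, and decoding takes polynomial time.

The labels combine (1) ancestry information in random spanning trees, which estimates the currents on the failed edges, with (2) a sketch of the cycle space, which estimates the cost of rerouting these currents. The two parts fit together because the first estimate has small variance in every direction in which rerouting is expensive.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Labeling schemes are distributed data structures: the description of a graph is divided among its vertices and edges, and a query is answered from the pieces belonging to the objects it mentions. Fault-tolerant labels, introduced by Courcelle and Twigg~\cite{CT07}, allow the query to name a set of failed elements as well. The answer must refer to the damaged graph, although the labels were assigned before the failures were known.

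For connectivity under $f$ failures, general graphs have labels of $\poly(f,\log n)$ bits~\cite{DP21,IEWM23,PPP24,LPS25}. Quantitative information is harder to retain. Labels of comparable length give $(1+\epsilon)$-approximate distances in planar graphs and in graphs of bounded doubling dimension~\cite{ACG12,ACGP16}. In general graphs, any constant approximation of distances requires $n^{\Omega(1)}$ bits per label, even when nothing fails~\cite{TZ05}.

Effective resistance is a metric that reflects both the length and the number of the paths between two vertices, which makes it a natural measure of the damage done by failures. It also escapes the lower bound for distances: the embedding of Spielman and Srivastava~\cite{SS11} assigns $O(\epsilon^{-2}\log n)$ numbers to each vertex and preserves all resistances within $1\pm\epsilon$. However, one failure can increase a resistance by a factor of about $n$, as happens on a cycle, and it amplifies the errors of the embedding accordingly. Failures can be handled by storing a whole row of the inverse Laplacian at each vertex, which takes $\Otil(n)$ bits.\footnote{The notation $\Otil(\cdot)$ hides factors polylogarithmic in $n$.} We are not aware of any sublinear bound for general graphs, even for $f=1$.

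\paragraph*{Our result.}
We show that effective resistances have fault-tolerant labels of polylogarithmic length per failure. The same holds for Schur complements, which describe the full electrical behavior of a graph at a set of terminals.

\begin{theorem}
\label{thm:main}
Let $G$ be an undirected graph with $n$ vertices, $m$ edges and polynomially bounded positive integer weights. Let $f\ge1$, $k\ge2$ and $1/n\le\epsilon\le1/2$. There are vertex and edge labels of
\[
O\big((f+k)\,\epsilon^{-2}\log^2 n\big)
\]
bits that answer the following queries, for every set $F$ of at most $f$ edges, from the labels of the arguments alone:
\begin{itemize}
\item \textsc{Resistance}$(s,t,F)$: return the effective resistance between $s$ and $t$ in $G-F$ within a factor $1\pm\epsilon$, or $\infty$ if they are disconnected.
\item \textsc{Schur}$(X,F)$: for a set $X$ of at most $k$ vertices, return a matrix that is a $(1\pm\epsilon)$-spectral approximation of the Schur complement of $G-F$ onto $X$.
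\end{itemize}
A randomized algorithm running in time $\Otil(m(f+k)\epsilon^{-2})$ outputs, with high probability, labels that are correct for all queries simultaneously.
\end{theorem}

Insertions and weight changes can be handled as well. Treat a weight change as a deletion followed by an insertion, put the endpoints of the new edges into $X$, and add the Laplacian of these edges to the answer of \textsc{Schur}.

The decoder of Theorem~\ref{thm:main} uses nets of size exponential in $f+k$. For resistance queries that need only succeed individually with high probability, Section~\ref{sec:single} gives labels of $O((f+\epsilon^{-2})\log^2 n)$ bits and a polynomial-time decoder. In the other direction, labels that are correct for all resistance queries need $\Omega(\min\{f,\epsilon^{-2}\})$ bits (Appendix~\ref{sec:lower}).

The central step is to estimate the current that each failed edge carried before it failed. This current is an average over sampled paths, namely the paths of random spanning trees, or equivalently loop-erased random walks. A failed edge can tell from ancestry labels which of the sampled paths cross it. A small sample is a poor approximation of the electrical flow as a whole. We show that its restriction to $F$ is nevertheless accurate in the norm that governs the effect of deleting $F$, however close $F$ is to a cut.

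\subsection{Related Works}

Representing an electrical quantity by sampled walks, and responding to a deletion by inspecting the samples that use the deleted edge, is a technique of Durfee, Gao, Goranci and Peng~\cite{DGGP18}. Their dynamic data structure stores its walks centrally and resamples the affected ones. A decoder has no access to the graph, so we compute the cost of rerouting from a sketch.

\paragraph*{Fault-Tolerant Labels.}
The closest earlier work is on connectivity under edge failures. Dory and Parter~\cite{DP21} gave labels of $O(\min\{f+\log n,\log^3 n\})$ bits that answer each query with high probability. Their first scheme combines ancestry labels~\cite{KNR92} with the random binary circulations of Pritchard and Thurimella~\cite{PT11}, and our sketch of the cycle space is a real-valued analogue of the latter. Labels correct for all connectivity queries were given by Izumi et al.~\cite{IEWM23}, and shortened to $\Otil(\sqrt f)$ bits by Long, Pettie and Saranurak~\cite{LPS25}. These schemes decide whether a resistance is finite, but do not estimate it.

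\paragraph*{Random Spanning Trees.}
That the electrical flow is an average of tree flows is a theorem of Kirchhoff; see~\cite{LP16}. Random spanning trees are a special case of volume sampling, for which Derezi\'nski and Warmuth~\cite{DW17} proved first and second moment formulas. Our variance bound (Theorem~\ref{thm:tree}) is a directional form of their second moment bound. We include a short proof and regard only its application as new. To pass from a variance bound to all queries at once, we take a median of means in every direction, following Lugosi and Mendelson~\cite{LM19}.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} describes the labels and derives Theorem~\ref{thm:main} from its components. Section~\ref{sec:trees} proves the variance bound, and Section~\ref{sec:decode} analyzes the decoder. Section~\ref{sec:single} treats individual queries. Appendix~\ref{sec:failures} proves two elementary lemmas about failed edges, and Appendix~\ref{sec:lower} proves the lower bound.

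\section{Preliminaries}
\label{sec:prelim}

The graph $G=(V,E)$ may have parallel edges. Its weights $w_e$ are integers in $[1,W]$ and are interpreted as conductances. We assume $m,W\le\poly(n)$, $f\le m$ and $k\le n$. We also assume that $G$ is connected; otherwise each label records its component, and components are decoded separately. High probability means probability at least $1-n^{-c}$ for any desired constant $c$. The letter $C$ denotes a sufficiently large constant.

For a positive semidefinite matrix $M$ we write $\norm{x}_M^2=x^{\top}Mx$, and $M^{\dagger}$ is the pseudo-inverse. We write $\hat M\approx_\epsilon M$, and call $\hat M$ a $(1\pm\epsilon)$-spectral approximation of $M$, if $(1-\epsilon)M\preceq\hat M\preceq(1+\epsilon)M$. Vectors indexed by a subset of $V$ or $E$ are extended by zeros when needed.

\paragraph*{Flows and Effective Resistance.}
Orient the edges arbitrarily. Let $B\in\R^{E\times V}$ have row $\sqrt{w_e}\,(\one_u-\one_v)^{\top}$ for $e=(u,v)$, so that the Laplacian is $L=B^{\top}B$. A \emph{demand} is a vector $d\in\R^V$ whose entries sum to zero, and $\Dem_X$ is the space of demands supported on $X$.

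A vector $p\in\R^E$ \emph{routes} $d$ if $B^{\top}p=d$. In these coordinates the amount of flow on $e$ is $\sqrt{w_e}\,p_e$, and the energy of the flow is $\norm{p}^2$. A \emph{circulation} is an element of $\ker B^{\top}$, and
\[
\Pi=I-BL^{\dagger}B^{\top}
\]
is the orthogonal projection onto the circulations. The \emph{electrical flow} $g(d)=BL^{\dagger}d$ is the unique flow that routes $d$ and is orthogonal to every circulation. It has the least energy among flows routing $d$, namely $\norm{d}_{L^{\dagger}}^2$. The effective resistance $\er^G(s,t)$ is this energy for $d=\one_s-\one_t$. It is infinite for vertices in different components.

\paragraph*{Schur Complement.}
For a graph $H$ with Laplacian $L_H$ and a vertex set $X$, the Schur complement $\SC(H,X)$ is the symmetric matrix defined by
\[
y^{\top}\SC(H,X)\,y=\min\{x^{\top}L_Hx : x|_X=y\}\qquad(y\in\R^X).
\]
In particular, $\SC(H,\{s,t\})$ is the Laplacian of one edge of weight $1/\er^H(s,t)$. The following is standard.

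\begin{fact}
\label{fact:schur}
If $H$ is connected, then the kernel of $\SC(H,X)$ consists of the constant vectors, and $d^{\top}\SC(H,X)^{\dagger}d=d^{\top}L_H^{\dagger}d$ for all $d\in\Dem_X$.
\end{fact}

\paragraph*{Gaussian Sketches.}
We use two classical properties of Gaussian matrices.

\begin{fact}
\label{fact:gauss}
Let $\Sigma$ be an $h\times h$ positive definite matrix, and let $Z$ have $q\ge h$ independent rows with distribution $N(0,\Sigma/q)$.
\begin{enumerate}
\item \textup{(\cite{DS01}, Theorem II.13)} For $\tau>0$, with probability at least $1-2e^{-\tau^2/2}$, all $x\in\R^h$ satisfy
\[
\big|\,\norm{Zx}-\norm{x}_\Sigma\big|\le\frac{\sqrt h+\tau}{\sqrt q}\,\norm{x}_\Sigma .
\]
\item \textup{(\cite{Mui82}, Theorem 3.2.12)} For each fixed $x\ne0$, the ratio $q\,x^{\top}\Sigma^{-1}x\,/\,x^{\top}(Z^{\top}Z)^{-1}x$ has the $\chi^2$ distribution with $q-h+1$ degrees of freedom.
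\end{enumerate}
\end{fact}

The next two results are needed only for the construction time.

\begin{fact}
\label{fact:algs}
In time $\Otil(m)$ one can solve a linear system in $L$ to relative error $1/\poly(n)$ with high probability~\textup{\cite{ST14}}. In the same time one can sample a spanning tree with probability proportional to the product of its weights, up to total variation error $1/\poly(n)$~\textup{\cite{ALOVV21}}.
\end{fact}

Throughout, a \emph{random spanning tree} is one drawn from this weighted distribution.

\section{Overview and Labeling Scheme}
\label{sec:overview}

We first identify the quantities that a decoder has to estimate. We then describe the labels and deduce Theorem~\ref{thm:main}. Set
\[
\delta=\frac{\epsilon}{100},\qquad \lambda=\frac{\epsilon}{40\,nmW}.
\]

To keep all matrices invertible, we model a failure by a very small conductance. Let $G_F$ be $G$ with the weight of each edge of $F$ multiplied by $\lambda/(1+\lambda)$. The next two lemmas are proved in Appendix~\ref{sec:failures}. The first shows that $G_F$ is an adequate substitute for $G-F$.

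\begin{lemma}
\label{lem:soft}
Let $F\subseteq E$ and $X\subseteq V$.
\begin{enumerate}
\item If $u$ and $v$ are connected in $G-F$, then $\er^{G_F}(u,v)\le n$. Otherwise $\er^{G_F}(u,v)\ge40n$.
\item Partition $X$ into classes by connectivity in $G-F$. Let $P$ be the orthogonal projection of $\R^X$ onto the vectors that sum to zero on each class. Then
\[
\SC(G-F,X)\ \preceq\ P\,\SC(G_F,X)\,P\ \preceq\ (1+\epsilon/10)\,\SC(G-F,X).
\]
\end{enumerate}
\end{lemma}

The second is a form of the Woodbury identity. Define
\[
\Sigma=\Pi_{[F,F]}+\lambda I,\qquad Ad=g(d)|_F .
\]
Thus the linear map $A$ gives the electrical flow on $F$ before the failures.

\begin{lemma}
\label{lem:formula}
For every demand $d$,
\[
Q(d):=d^{\top}L_{G_F}^{\dagger}d=\norm{d}_{L^{\dagger}}^2+\norm{Ad}_{\Sigma^{-1}}^2 .
\]
\end{lemma}

The first term is the original energy, and the second is the cost of rerouting. The difficulty is that $\Sigma$ can be nearly singular: for one edge of an unweighted $n$-cycle it is $1/n+\lambda$. Two direct approaches fail on this example.
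\begin{itemize}
\item The entries of $Ad$ are inner products of electrical flows, so the embedding of~\cite{SS11} estimates them with additive error $\delta\norm{d}_{L^{\dagger}}$. In the $\Sigma^{-1}$ norm, this error grows by a factor of about $\sqrt n$.
\item Since $\Pi_{[F,F]}$ is the Gram matrix of the circulations $\Pi\one_e$, sketching them gives $\Sigma$ with small \emph{relative} error. Moreover $(Ad)_e=p_e-\ip{p}{\Pi\one_e}$ for any flow $p$ routing $d$, such as the flow on a fixed spanning tree. The error in this inner product scales with $\norm{p}$, however, and $\norm{p}$ can be about $\sqrt n\,\norm{d}_{L^{\dagger}}$.
\end{itemize}

We keep the sketch of $\Sigma$ from the second approach, and estimate $A$ by sampling. For a spanning tree $T$, let $p_T(d)$ be the unique flow that routes $d$ and is supported on $T$. Put $A_Td=p_T(d)|_F$.

\begin{theorem}
\label{thm:tree}
Let $T$ be a random spanning tree. For every $F\subseteq E$, every $\alpha\in\R^F$ and every demand $d$,
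\[
\E\big[\alpha^{\top}A_Td\big]=\alpha^{\top}Ad
\qquad\text{and}\qquad
\mathrm{Var}\big[\alpha^{\top}A_Td\big]\le\norm{\alpha}_\Sigma^2\,\norm{d}_{L^{\dagger}}^2 .
\]
\end{theorem}

So the covariance of $A_Td$ is at most $\norm{d}_{L^{\dagger}}^2\,\Sigma$. The factor $\Sigma$ cancels against the $\Sigma^{-1}$ in Lemma~\ref{lem:formula}, and the number of trees we need does not depend on the spectrum of $\Sigma$. The resulting labels are given in Figure~\ref{fig:labels}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\textsc{Labels}$(G,r,q)$
\begin{enumerate}
\item Fix a root $\rho$. Every label records the parameters and the name of its vertex or edge. An edge also records its weight.
\item Sample $r$ independent random spanning trees and root them at $\rho$. For each tree:
\begin{enumerate}
\item every vertex stores its preorder number;
\item every edge stores whether it is in the tree. If so, it also stores the preorder interval of the subtree below it, and whether it is oriented towards $\rho$.
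\end{enumerate}
\item Independently, sample $\Phi,\Psi\in\R^{q\times E}$ with independent $N(0,1/q)$ entries.
\begin{enumerate}
\item Every vertex $v$ stores $\phi_v=\Phi\,g(\one_v-\one_\rho)$.
\item Every edge $e$ stores $z_e=\Phi\,\Pi\one_e+\sqrt\lambda\,\Psi\one_e$.
\end{enumerate}
Each coordinate is clipped to $[-n^C,n^C]$ and stored to additive accuracy $n^{-C}$.
\end{enumerate}
\end{minipage}}
\caption{The labels. Each has $O((r+q)\log n)$ bits.}
\label{fig:labels}
\end{figure}

The labels of $X$ and $F$ determine the restriction of $A_T$ to $\Dem_X$ exactly, for each sampled tree $T$. Indeed, $p_T(d)_e=0$ if $e\notin T$, and otherwise
\[
p_T(d)_e=\pm\,w_e^{-1/2}\sum_{v\in X\text{ below }e}d_v ,
\]
where the sign is positive if $e$ is oriented towards $\rho$. The guarantee of the decoder is as follows.

\begin{lemma}
\label{lem:decode}
For suitable $r,q=O((f+k)\epsilon^{-2}\log n)$, the following holds with high probability. For all $F$ and $X$ with $|F|\le f$ and $|X|\le k$, the labels of $F$ and $X$ determine a quadratic form $\hat Q$ on $\Dem_X$ such that
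\[
(1-11\delta)\,Q(d)\le\hat Q(d)\le(1+11\delta)\,Q(d)\qquad\text{for all }d\in\Dem_X .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the labels of Figure~\ref{fig:labels} with the parameters of Lemma~\ref{lem:decode}. They have the claimed length.

Consider a query \textsc{Schur}$(X,F)$. The decoder computes $\hat Q$ and declares $u,v\in X$ connected if $\hat Q(\one_u-\one_v)\le6n$. By Part~1 of Lemma~\ref{lem:soft}, this recovers the connectivity classes of $X$ in $G-F$, and hence the projection $P$.

Regard $\hat Q$ as a symmetric matrix on $\R^X$ that annihilates the constants. By Fact~\ref{fact:schur}, $\hat Q\approx_{11\delta}\SC(G_F,X)^{\dagger}$. As $\delta\le1/200$, it follows that $\hat Q^{\dagger}\approx_{13\delta}\SC(G_F,X)$. The decoder returns $P\hat Q^{\dagger}P$. Since $(1+13\delta)(1+\epsilon/10)\le1+\epsilon$, Part~2 of Lemma~\ref{lem:soft} gives
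\[
P\hat Q^{\dagger}P\approx_\epsilon\SC(G-F,X).
\]
For \textsc{Resistance}$(s,t,F)$ with $s\ne t$, take $X=\{s,t\}$ and return the reciprocal of a diagonal entry. Running the construction with $\epsilon/2$ in place of $\epsilon$ absorbs the error from taking the reciprocal.

It remains to bound the construction time. For row $\Phi_i$ of $\Phi$, compute $y_i=L^{\dagger}B^{\top}\Phi_i^{\top}$. The $i$-th coordinate of $\phi_v$ is $y_i(v)-y_i(\rho)$, and the $i$-th row of $\Phi\Pi$ is $\Phi_i-(By_i)^{\top}$. So we need $q$ Laplacian solves to inverse polynomial accuracy and $r$ random spanning trees. By Fact~\ref{fact:algs} this takes time $\Otil(m(r+q))$, and the approximate sampling adds only $1/\poly(n)$ to the failure probability.
\end{proof}

\paragraph*{Future directions.}
We leave three questions open. (1) Randomized connectivity labels can have polylogarithmic length for any number of edge failures~\cite{DP21}. We do not know whether this is possible for resistances when $\epsilon$ is constant. (2) Our scheme handles a failed vertex only by listing its incident edges, and labels for vertex failures that do not depend on the degrees would need further ideas. (3) It would be useful to decode Schur complements in polynomial time with the label length of Theorem~\ref{thm:main}.

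\section{Properties of Random Spanning Trees}
\label{sec:trees}

We now prove Theorem~\ref{thm:tree}. A tree flow differs from the electrical flow by a circulation, so it is enough to understand its inner products with circulations.

\begin{lemma}
\label{lem:circ}
Let $T$ be a random spanning tree, $c$ a circulation and $d$ a demand. Then
\[
\E\,\ip{c}{p_T(d)}=0\qquad\text{and}\qquad
\E\,\ip{c}{p_T(d)}^2\le\norm{c}^2\,\norm{d}_{L^{\dagger}}^2 .
\]
\end{lemma}

\begin{proof}
Let $\bar B$ and $\bar d$ be $B$ and $d$ with the column and the entry of $\rho$ removed. Put $\bar L=\bar B^{\top}\bar B$. This matrix is invertible, and $\bar d^{\top}\bar L^{-1}\bar d=\norm{d}_{L^{\dagger}}^2$.

For a set $S$ of $n-1$ edges, let $\bar B_S$ consist of the corresponding rows. Then $\det(\bar B_S)^2$ equals $\prod_{e\in S}w_e$ if $S$ is a spanning tree, and is zero otherwise. By the Cauchy--Binet formula, a tree $T$ therefore has probability $\det(\bar B_T)^2/\det\bar L$.

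The restriction of $p_T(d)$ to $T$ solves $\bar B_T^{\top}p=\bar d$. Hence $\ip{c}{p_T(d)}=\bar d^{\top}\bar B_T^{-1}c_T$, and
\begin{equation}
\label{eq:minor}
\det\begin{pmatrix}\bar B_T&c_T\\ \bar d^{\top}&0\end{pmatrix}
=-\det(\bar B_T)\,\ip{c}{p_T(d)} .
\end{equation}
For a real parameter $\theta$, consider the $(m+1)\times n$ matrices
\[
M_\theta=\begin{pmatrix}\bar B&c\\ \theta\bar d^{\top}&0\end{pmatrix},
\qquad
M'=\begin{pmatrix}\bar B&0\\ 0&1\end{pmatrix}.
\]

For the first moment, expand $\det(M'^{\top}M_1)$ by Cauchy--Binet. A maximal minor of $M'$ is nonzero only if it uses the last row and the rows of a spanning tree. By~\eqref{eq:minor},
\[
\det(M'^{\top}M_1)=-\sum_T\det(\bar B_T)^2\,\ip{c}{p_T(d)} .
\]
Since $\bar B^{\top}c=0$, the last column of $M'^{\top}M_1$ vanishes. So the sum is zero, which is the first claim.

For the second moment, the same identity $\bar B^{\top}c=0$ shows that $M_\theta^{\top}M_\theta$ is block diagonal, with blocks $\bar L+\theta^2\bar d\bar d^{\top}$ and $\norm{c}^2$. Thus
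\[
\det(M_\theta^{\top}M_\theta)=\det(\bar L)\,\big(1+\theta^2\norm{d}_{L^{\dagger}}^2\big)\,\norm{c}^2 .
\]
By Cauchy--Binet, the left side is the sum of the squares of the maximal minors of $M_\theta$. A squared minor is proportional to $\theta^2$ if it uses the last row, and is independent of $\theta$ otherwise. Comparing coefficients of $\theta^2$ gives
\[
\sum_{|S|=n-1}\det\begin{pmatrix}\bar B_S&c_S\\ \bar d^{\top}&0\end{pmatrix}^{2}
=\det(\bar L)\,\norm{d}_{L^{\dagger}}^2\,\norm{c}^2 .
\]
Discard the terms in which $S$ is not a tree, apply~\eqref{eq:minor}, and divide by $\det\bar L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $c=\Pi\alpha$. The difference $p_T(d)-g(d)$ is a circulation, and $g(d)$ is orthogonal to $c$. Therefore
\[
\alpha^{\top}(A_T-A)d=\ip{\alpha}{p_T(d)-g(d)}=\ip{c}{p_T(d)-g(d)}=\ip{c}{p_T(d)} .
\]
Both claims follow from Lemma~\ref{lem:circ}, because $\norm{c}^2=\alpha^{\top}\Pi_{[F,F]}\alpha\le\norm{\alpha}_\Sigma^2$.
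\end{proof}

\section{Decoding the Labels}
\label{sec:decode}

In this section we prove Lemma~\ref{lem:decode}. We first estimate the two norms in Lemma~\ref{lem:formula}, then the map $A$, and finally combine the estimates. The number of queries $(X,F)$ is at most
\[
(n+1)^k(m+1)^f=\exp\big(O((f+k)\log n)\big),
\]
and we take union bounds over all of them. We may assume $|X|\ge2$, since otherwise $\Dem_X=\{0\}$.

\subsection{Norms}

Let $q=\lceil C(f+k)\delta^{-2}\ln n\rceil$. For a query $(X,F)$, let $Z$ be the matrix with columns $z_e$, $e\in F$. The decoder computes
\[
\hat\Sigma=Z^{\top}Z,\qquad
\norm{d}_*=\Big\lVert\sum_{v\in X}d_v\phi_v\Big\rVert\quad(d\in\Dem_X).
\]

\begin{lemma}
\label{lem:norms}
With high probability, every query satisfies $\hat\Sigma\approx_\delta\Sigma$ and
\[
(1-\delta)\norm{d}_{L^{\dagger}}^2\le\norm{d}_*^2\le(1+\delta)\norm{d}_{L^{\dagger}}^2\qquad\text{for all }d\in\Dem_X .
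\]
\end{lemma}

\begin{proof}
First ignore rounding. The rows of $Z$ are independent Gaussian vectors with covariance $(\Pi_{[F,F]}+\lambda I)/q=\Sigma/q$. Also $\sum_vd_v\phi_v=\Phi g(d)$. In any basis of $\Dem_X$, this map has independent Gaussian rows whose covariance is the form $\norm{d}_{L^{\dagger}}^2/q$. Apply Part~1 of Fact~\ref{fact:gauss} to both maps, with $\tau^2$ a large multiple of $(f+k)\ln n$. With high probability, all the norms of all queries are then preserved within a factor $1\pm\delta/5$.

Each stored coordinate is Gaussian with variance at most $n$, so with high probability none is clipped. Changing every coordinate by at most $\eta$ changes $\norm{Z\alpha}$ by at most $\eta\sqrt{qf}\,\norm{\alpha}$, and $\norm{d}_*$ by at most $\eta\sqrt{qk}\,\norm{d}$. We have $\norm{\alpha}^2\le\norm{\alpha}_\Sigma^2/\lambda$ and $\norm{d}^2\le2mW\norm{d}_{L^{\dagger}}^2$. So for $\eta=n^{-C}$ the rounded norms are correct within $1\pm\delta/4$, and their squares within $1\pm\delta$.
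\end{proof}

From now on we fix sketches for which this lemma holds. The trees are independent of this choice.

\subsection{Currents}

Averaging the maps $A_T$ does not suffice for all queries. A sampled tree may contain an unlikely light edge, and a query may name precisely that edge. We use medians to suppress such outliers.

Let $b=\lceil32\delta^{-2}\rceil$, let $\ell$ be the least odd integer exceeding $C(f+k)\ln n$, and set $r=b\ell$. Divide the trees into $\ell$ groups of $b$ trees. For $\alpha\in\R^F$ and $d\in\Dem_X$, average $\alpha^{\top}A_Td$ within each group, and let $\mu(\alpha,d)$ be the median of the $\ell$ averages.

For nonempty $F$, the decoder chooses a $1/4$-net $\mathcal N_1$ of the unit sphere of $(\R^F,\norm{\cdot}_{\hat\Sigma})$ and a $1/4$-net $\mathcal N_2$ of the unit sphere of $(\Dem_X,\norm{\cdot}_*)$. By the usual volume bound, it can take $|\mathcal N_1|\le9^f$ and $|\mathcal N_2|\le9^k$. The nets are chosen by a fixed rule from the sketches, without looking at the trees. The decoder then finds any linear map $\hat A:\Dem_X\to\R^F$ satisfying the linear constraints
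\begin{equation}
\label{eq:lp}
\big|\alpha^{\top}\hat Ad-\mu(\alpha,d)\big|\le\delta
\qquad\text{for all }\alpha\in\mathcal N_1,\ d\in\mathcal N_2 .
\end{equation}

\begin{lemma}
\label{lem:currents}
With high probability, for every query the system~\eqref{eq:lp} is feasible, and each of its solutions satisfies
\[
\norm{(\hat A-A)d}_{\hat\Sigma^{-1}}\le4\delta\,\norm{d}_*\qquad\text{for all }d\in\Dem_X .
\]
\end{lemma}

\begin{proof}
Fix a query and a pair $(\alpha,d)\in\mathcal N_1\times\mathcal N_2$. Lemma~\ref{lem:norms} gives $\norm{\alpha}_\Sigma^2\le2$ and $\norm{d}_{L^{\dagger}}^2\le2$. By Theorem~\ref{thm:tree}, each group average has mean $\alpha^{\top}Ad$ and variance at most $4/b$. By Chebyshev's inequality, it is more than $\delta$ from its mean with probability at most $1/8$.

If the median is more than $\delta$ from $\alpha^{\top}Ad$, then so are at least half of the group averages. This has probability at most $2^{\ell}8^{-\ell/2}=2^{-\ell/2}$. Take a union bound over the queries and over the at most $9^{f+k}$ pairs of each. With high probability, the true map $A$ satisfies~\eqref{eq:lp} for every query.

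On this event, any solution $\hat A$ has $|\alpha^{\top}(\hat A-A)d|\le2\delta$ on $\mathcal N_1\times\mathcal N_2$. Let $\sigma$ be the maximum of the same expression over the two unit spheres. Replacing each of the two maximizing vectors by a nearest net point changes the value by at most $\sigma/4$. Hence $\sigma\le2\delta+\sigma/2$, that is, $\sigma\le4\delta$. The claim follows because $\norm{\cdot}_{\hat\Sigma^{-1}}$ is the dual norm of $\norm{\cdot}_{\hat\Sigma}$.
\end{proof}

\subsection{Combining the Estimates}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
The decoder outputs
\[
\hat Q(d)=\norm{d}_*^2+\norm{\hat Ad}_{\hat\Sigma^{-1}}^2 ,
\]
omitting the second term if $F$ is empty. Let $Q'(d)$ be the same expression with $A$ in place of $\hat A$. Lemma~\ref{lem:norms} implies $\hat\Sigma^{-1}\approx_{2\delta}\Sigma^{-1}$. Together with Lemma~\ref{lem:formula}, this shows that $Q'(d)$ is within a factor $1\pm2\delta$ of $Q(d)$. By the triangle inequality and Lemma~\ref{lem:currents},
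\[
\Big|\sqrt{\hat Q(d)}-\sqrt{Q'(d)}\Big|
\le\norm{(\hat A-A)d}_{\hat\Sigma^{-1}}
\le4\delta\norm{d}_*\le4\delta\sqrt{Q'(d)} .
\]
Finally, $(1+4\delta)^2(1+2\delta)\le1+11\delta$ and $(1-4\delta)^2(1-2\delta)\ge1-11\delta$.
\end{proof}

\section{Better Guarantees for Individual $(s,t)$-Resistance Queries}
\label{sec:single}

If the query is chosen independently of the randomness in the labels, the product of $f$ and $\epsilon^{-2}$ can be replaced by their sum, and no nets are needed.

\begin{theorem}
\label{thm:single}
In the setting of Theorem~\ref{thm:main}, there are random labels of $O((f+\epsilon^{-2})\log^2n)$ bits that answer any fixed query \textsc{Resistance}$(s,t,F)$ correctly with high probability. They can be constructed in time $\Otil(m(f+\epsilon^{-2}))$, and decoding takes $O(f^2(f+\epsilon^{-2})\log n)$ arithmetic operations.
\end{theorem}

With so few samples, substituting the estimates into Lemma~\ref{lem:formula} gives a biased answer: the inverse of $\hat\Sigma$ is too large on average, and so is the squared norm of a noisy estimate of $Ad$. The first bias is a known scalar. We remove the second by using two independent estimates of $Ad$.

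\begin{proof}
The labels consist of $O(\log n)$ independent copies of \textsc{Labels}$(G,2b,q)$, where now
\[
b=\lceil100(f+\delta^{-2})\rceil,\qquad q=f+\lceil800\,\delta^{-2}\rceil .
\]
The length and construction time follow as in Theorem~\ref{thm:main}.

Fix a query with $s\ne t$. Write $d=\one_s-\one_t$, $h=|F|$, $\nu=q-h+1$ and
\[
R=\norm{d}_{L^{\dagger}}^2,\qquad a=Ad,\qquad U=\norm{a}_{\Sigma^{-1}}^2 .
\]
By Lemma~\ref{lem:formula}, $\er^{G_F}(s,t)=R+U$. In one copy of the labels, let $a_1$ and $a_2$ be the averages of $A_Td$ over the first and the last $b$ trees. This copy produces the estimate
\[
Y=\norm{\phi_s-\phi_t}^2+\frac{\nu}{q}\,a_1^{\top}\hat\Sigma^{-1}a_2 ,
\]
where the second term is absent if $h=0$. Computing $Y$ takes $O(f^2q+fb)$ operations. We claim that $|Y-(R+U)|\le4\delta(R+U)$ with probability at least $0.9$. We bound the errors from the trees, the sketches and the rounding in turn.

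\emph{Trees.} Put $u=\Sigma^{-1/2}a$ and $\xi_i=\Sigma^{-1/2}(a_i-a)$. By Theorem~\ref{thm:tree}, the independent vectors $\xi_1,\xi_2$ have mean zero and covariance at most $(R/b)I$. We have
\[
a_1^{\top}\Sigma^{-1}a_2-U=\ip{u}{\xi_1}+\ip{u}{\xi_2}+\ip{\xi_1}{\xi_2} .
\]
The three terms have mean zero and are uncorrelated. So the second moment of their sum is at most
\[
\frac{2UR}{b}+\frac{hR^2}{b^2}\le\frac{\delta^2(R+U)^2}{100}.
\]
Also $\E[\norm{\xi_1}^2+\norm{\xi_2}^2]\le2hR/b\le R/50$. By Markov's inequality, with probability at least $0.97$ both of the following hold:
\begin{align}
\big|a_1^{\top}\Sigma^{-1}a_2-U\big|&\le\delta(R+U),\label{eq:cross}\\
\tfrac12\big(\norm{a_1}_{\Sigma^{-1}}^2+\norm{a_2}_{\Sigma^{-1}}^2\big)
&\le2U+\norm{\xi_1}^2+\norm{\xi_2}^2\le2U+R.\label{eq:size}
\end{align}

\emph{Sketches.} Condition on the trees and put $x_\pm=(a_1\pm a_2)/2$. By Part~2 of Fact~\ref{fact:gauss}, each quantity $\frac\nu q\norm{x_\pm}_{\hat\Sigma^{-1}}^2$ is distributed as $\norm{x_\pm}_{\Sigma^{-1}}^2\cdot\nu/\chi^2_\nu$. Moreover, $\norm{\phi_s-\phi_t}^2$ is distributed as $R\,\chi^2_q/q$.

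The variable $\chi^2_j/j$ has mean $1$ and variance $2/j$. For $j\ge800\delta^{-2}$ it therefore lies within $\delta/2$ of $1$ with probability at least $0.99$. Thus, with probability at least $0.97$, all three quantities have relative error at most $\delta$. By polarization, the parallelogram law and~\eqref{eq:size},
\[
\Big|\frac\nu q\,a_1^{\top}\hat\Sigma^{-1}a_2-a_1^{\top}\Sigma^{-1}a_2\Big|
\le\delta\big(\norm{x_+}_{\Sigma^{-1}}^2+\norm{x_-}_{\Sigma^{-1}}^2\big)\le\delta(2U+R).
\]
Adding~\eqref{eq:cross} and the error $\delta R$ of the first term of $Y$ gives a total error of at most $3\delta(R+U)$.

\emph{Rounding.} Apply Part~2 of Fact~\ref{fact:gauss} to the coordinate vectors. Since $\E[1/\chi^2_\nu]=1/(\nu-2)$, we get
\[
\E\,\tr\,\hat\Sigma^{-1}=\frac{q}{\nu-2}\,\tr\,\Sigma^{-1}\le\frac{qf}{\lambda}.
\]
So with probability at least $0.98$, the norm of $\hat\Sigma^{-1}$ and all coordinates used by the query are bounded by a fixed polynomial in $n$. The entries of $a_1$ and $a_2$ lie in $[-1,1]$. For large $C$, no coordinate used is then clipped, and rounding changes $Y$ by at most $\delta/(mW)\le\delta R$. The failure probabilities add up to at most $0.08$, which proves the claim.

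By a Chernoff bound, the median of the estimates over all copies is within a factor $1\pm4\delta$ of $\er^{G_F}(s,t)$ with high probability. The decoder returns $\infty$ if the median exceeds $6n$, and returns the median otherwise. Part~1 of Lemma~\ref{lem:soft} shows that it decides connectivity correctly. If $s$ and $t$ are connected in $G-F$, Part~2 with $X=\{s,t\}$ gives
\[
\er^{G_F}(s,t)\le\er^{G-F}(s,t)\le(1+\epsilon/10)\,\er^{G_F}(s,t),
\]
so the answer has relative error at most $\epsilon$.
\end{proof}

With $O(f\log n)$ copies in place of $O(\log n)$, the Chernoff bound permits a union bound over all queries.

\begin{corollary}
There are labels of $O(f(f+\epsilon^{-2})\log^2n)$ bits that answer all \textsc{Resistance} queries correctly and are decoded with $\poly(f,\epsilon^{-1},\log n)$ arithmetic operations.
\end{corollary}

\appendix

\section{Failed Edges as Large Resistances}
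\label{sec:failures}

Here we prove the two lemmas about $G_F$ from Section~\ref{sec:overview}.

\begin{proof}[Proof of Lemma~\ref{lem:soft}]
If $u$ and $v$ are connected in $G-F$, they are joined in $G_F$ by a path of fewer than $n$ edges, each of weight at least $1$. Their resistance is then at most $n$. Otherwise they are separated by a cut contained in $F$. Its weight in $G_F$ is at most $\lambda mW$, so their resistance is at least $1/(\lambda mW)\ge40n$. This proves Part~1.

For Part~2, write $S=\SC(G-F,X)$. Vectors that are constant on each class lie in the kernel of $S$, so $S=PSP$. It therefore suffices to compare $y^{\top}Sy$ with $y^{\top}\SC(G_F,X)y$ when $y=Py$. The lower bound holds because $L_{G-F}\preceq L_{G_F}$.

For the upper bound, take an extension $x$ of $y$ with minimum energy in $G-F$. Truncation does not increase energy, so we may assume $\norm{x}_\infty\le\norm{y}_\infty$. Using $x$ in $G_F$ gives
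\[
y^{\top}\SC(G_F,X)\,y\le y^{\top}Sy+4\lambda mW\norm{y}_\infty^2 .
\]
Choose $u\in X$ with $|y_u|=\norm{y}_\infty$. Since $y$ sums to zero on the class of $u$, some $v$ in this class has $|y_u-y_v|\ge\norm{y}_\infty$. The Cauchy--Schwarz inequality along a path from $u$ to $v$ in $G-F$ gives $y^{\top}Sy\ge\norm{y}_\infty^2/n$. The bound follows because $4\lambda mWn=\epsilon/10$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Passing from $G$ to $G_F$ multiplies the resistance of each edge of $F$ by $1+1/\lambda$. In the coordinates of $G$, a flow $p$ therefore has energy $\norm{p}^2+\lambda^{-1}\norm{p|_F}^2$ in $G_F$. The flows routing $d$ are the vectors $g(d)+c$ with $c$ a circulation. With $a=Ad$, this gives
\[
Q(d)=\norm{d}_{L^{\dagger}}^2+\min_{c\in\ker B^{\top}}\Big(\norm{c}^2+\lambda^{-1}\norm{a+c|_F}^2\Big).
\]
Put $\alpha=\Sigma^{-1}a$ and $c^*=-\Pi\alpha$. Then $a+c^*|_F=a-\Pi_{[F,F]}\alpha=\lambda\alpha$. The derivative of the objective at $c^*$ in the direction of a circulation $c$ is $2\ip{c^*}{c}+2\ip{\alpha}{c}=0$. By convexity, $c^*$ is a minimizer. Its value is
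\[
\alpha^{\top}\Pi_{[F,F]}\alpha+\lambda\norm{\alpha}^2=\alpha^{\top}\Sigma\alpha=\norm{a}_{\Sigma^{-1}}^2 .\qedhere
\]
\end{proof}

\section{A Lower Bound from Cut Sketches}
\label{sec:lower}

Failures can be used to select a cut of a hidden graph. This reduces cut sketching to our problem, and lets us apply the following result of Andoni et al.

\begin{fact}[\cite{ACKQWZ16}]
\label{fact:cuts}
Let $1/\sqrt N<\gamma\le1/2$. Any encoding of unweighted $N$-vertex graphs from which all cut values can be recovered within a factor $1\pm\gamma$ has worst-case length $\Omega(N/\gamma^2)$ bits.
\end{fact}

\begin{theorem}
Let $\epsilon\le1/10$ and let $f$ be sufficiently large. Any labeling scheme that answers all \textsc{Resistance} queries with up to $f$ failures within a factor $1\pm\epsilon$ needs labels of $\Omega(\min\{f,\epsilon^{-2}\})$ bits. This holds for graphs with $f+2$ vertices and weights at most $f^3$.
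\end{theorem}

\begin{proof}
Given an unweighted graph $H$ on $f$ vertices, form $G$ by adding vertices $s$ and $t$ and joining both to every vertex of $H$ by edges of weight $f^3$. For $S\subseteq V(H)$, let $F_S$ consist of the edges from $s$ to $V(H)\setminus S$ and from $t$ to $S$. Then $|F_S|=f$.

Let $\kappa$ be the number of edges of $H$ leaving $S$. If $\kappa=0$, then $s$ and $t$ are disconnected in $G-F_S$. Otherwise
\[
\frac1\kappa\le\er^{G-F_S}(s,t)\le\frac1\kappa+\frac2{f^3}\le\Big(1+\frac1f\Big)\frac1\kappa .
\]
The lower bound comes from the cut. For the upper bound, send $1/\kappa$ units of flow over each cut edge, and connect its endpoints directly to $s$ and $t$. The flows on the edges at $s$ are nonnegative and sum to $1$, so their energy is at most $1/f^3$, and likewise at $t$. The last inequality uses $\kappa\le f^2/4$.

Hence the $2f+2$ labels of $s$, $t$ and the added edges determine all cuts of $H$ within a factor $1\pm\gamma$, where $\gamma=2\epsilon+2/\sqrt f$. By Fact~\ref{fact:cuts}, their total length is $\Omega(f/\gamma^2)$ for some $H$. One of them therefore has length $\Omega(\gamma^{-2})=\Omega(\min\{f,\epsilon^{-2}\})$.
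\end{proof}

\end{document}
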